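# Separable equivalence, traces and abelian $p$-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, over any field, $k[x]/(x^n)$ separably divides $k[x]/(x^m)$ if and only if $n\le m$. These algebras are therefore pairwise separably inequivalent, which Peacock showed in [Pea17] when one exponent is at most 6. We then prove that two abelian $p$-groups whose modular group algebras are separably equivalent must be isomorphic. We also prove that cyclic, dihedral, semidihedral and generalised quaternion groups are determined in this way among all $p$-groups. The main tool is a vanishing theorem for traces of nilpotent endomorphisms of bimodules.

*Key words and phrases.* separable equivalence; trace; Hochschild homology; defect group

## 1 Introduction

Separable equivalence, studied by Kadison [Kad95] and Linckelmann [Lin11b], is a coarse way of comparing algebras. For symmetric algebras it follows from Morita equivalence, derived equivalence or stable equivalence of Morita type. Every block of a finite group is separably equivalent to the group algebra of its defect group, so for blocks the basic question is how much of a $p$-group $P$ is determined by the separable equivalence class of $kP$.

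Over a complete discrete valuation ring of characteristic zero the order of $P$ is determined (see [Lin18, 4.13.17] and [Li25]). Over a field this was not known even for cyclic groups. Write $\Lambda_n=k[x]/(x^n)$, so that $kC_{p^n}\cong\Lambda_{p^n}$ in characteristic $p$. Linckelmann separated $\Lambda_2$ from the other $\Lambda_m$ in [Lin11a, example 10.7]. Peacock used representation type to do the same for every $\Lambda_n$ with $n\le 6$ over an algebraically closed field [Pea17, theorem 8], and left the general case open. We know of no later result on the remaining cases. In section 3 we settle all of them, together with the one-sided question.

**Theorem 1:**

> Let $k$ be any field. Then $\Lambda_n$ separably divides $\Lambda_m$ if and only if $n\le m$. In particular, $\Lambda_n$ and $\Lambda_m$ are separably equivalent only if $n=m$.

For groups of higher rank, division alone does not control the order: we will see that $kC_{2^n}$ separably divides $k[C_2\times C_2]$ for every $n$. In section 4 we use both halves of an equivalence to obtain a stronger conclusion. Here $\sigma_A$ denotes a generator of the socle of $A$.

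**Theorem 2:**

> Let $A$ and $B$ be separably equivalent local symmetric algebras over an algebraically closed field. There are a unital algebra homomorphism $\rho\colon A\to M_r(B)$ and a scalar $\lambda\ne0$ such that $\operatorname{tr}\rho(\sigma_A)\equiv\lambda\sigma_B$ modulo $[B,B]$.

Section 5 introduces a relation between Hochschild homology classes that is respected by $\operatorname{tr}\rho$. In sections 6 and 7 we apply it to the class of the socle and obtain two classifications.

**Theorem 3:**

> Let $k$ be a field of characteristic $p$ and let $P$ and $Q$ be finite abelian $p$-groups. Then $kP$ and $kQ$ are separably equivalent if and only if $P\cong Q$.

**Theorem 4:**

> Let $k$ be a field of characteristic $p$ and let $P$ be a cyclic $p$-group or, for $p=2$, a dihedral, semidihedral or generalised quaternion 2-group. If $Q$ is any finite $p$-group with $kQ$ separably equivalent to $kP$, then $Q\cong P$.

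The closest earlier result to theorem 3 is that of Bessenrodt [Bes89], who recovered an abelian defect group from the modules of its block. Some hypothesis on the groups is necessary, since non-isomorphic 2-groups can have isomorphic group algebras [GMR22]. We do not decide whether the order of an arbitrary $p$-group is an invariant.

## 2 Preliminaries

The algebras $A$ and $B$ are finite dimensional over $k$, as are their bimodules.

**Definition** (Separable division [BE11])**.** We say that $A$ *separably divides* $B$ if there are bimodules ${}_AM_B$ and ${}_BN_A$, projective on both sides, such that $A$ is a bimodule summand of $M\otimes_BN$. The algebras are *separably equivalent* if each divides the other.

Both relations are transitive and survive extension of the field.

We call $A$ *local* if $A/J(A)=k$. Projective modules are then free. If $A$ is also symmetric then its socle is spanned by one element $\sigma_A$, and we fix a symmetrising form $s_A$ with $s_A(\sigma_A)=1$. We take $\sigma_A=x^{n-1}$ for $\Lambda_n$, and $\sigma_A=\sum_{g\in P}g$ for $kP$. The form identifies the centre $Z(A)$ with the dual of $HH_0(A)=A/[A,A]$.

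Let ${}_AM_B$ be free over $B$ and let $f$ be a bimodule endomorphism of $M$. The trace of a matrix over $B$ gives a map
$$\tau_{M,f}\colon HH_0(A)\longrightarrow HH_0(B),\qquad a\mapsto \operatorname{tr}_B(af).$$
Writing out block matrices shows that
$$\tau_{M\otimes_BN,\,f\otimes g}=\tau_{N,g}\circ\tau_{M,f}.\tag{1}$$

Suppose that $A$ and $B$ are local and symmetric. Then $s_B\tau_{M,f}(a)=s_A(za)$ for a unique $z\in Z(A)$, and $z$ is a unit exactly when $s_B\tau_{M,f}(\sigma_A)\ne0$. In that case replacing $f$ by $z^{-1}f$ gives
$$s_B\circ\tau_{M,f}=s_A.\tag{2}$$
This replacement preserves nilpotence of $f$.

The next lemma is a form of the transfer criterion for relative projectivity; compare [Bro94] and [Lin99].

**Lemma 2.1.** *Let $A$ and $B$ be local symmetric algebras. Then $A$ separably divides $B$ if and only if $s_B\tau_{M,f}(\sigma_A)\ne0$ for some bimodule ${}_AM_B$, free on both sides, and some endomorphism $f$ of $M$.*

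*Proof.* Let $\iota\colon A\to M\otimes_BN$ be a bimodule map with retraction $\pi$. For $n\in N$ and $m\in M$ define $(n,m)\in B$ by
$$s_B\big((n,m)b\big)=s_A\pi(mb\otimes n)\qquad(b\in B).$$
Symmetry of the forms gives $(bn,mb')=b(n,m)b'$ and $(na,m)=(n,am)$. Hence $\Phi(m\otimes n)=m(n,-)$ defines a bimodule map $M\otimes_BN\to\operatorname{End}_B(M)$, and $s_B\operatorname{tr}_B\Phi=s_A\pi$. The element $f=\Phi\iota(1)$ commutes with $A$ and satisfies (2).

Conversely, we may assume that $f$ satisfies (2). The bimodule $N=\operatorname{Hom}_B(M,B)\cong\operatorname{Hom}_k(M,k)$ is free on both sides, and $M\otimes_BN\cong\operatorname{End}_B(M)$. The bimodule map $a\mapsto af$ has a retraction $\pi$, defined by $s_A(a\pi(g))=s_B\operatorname{tr}_B(ag)$. □

## 3 Truncated polynomial algebras

**Lemma 3.1.** *Let $U$ and $V$ be commuting square matrices over $k[y]/(y^m)$ with $U^n=0$. If $n>m$ then $\operatorname{tr}(U^{n-1}V)=0$.*

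*Proof.* Choose lifts $\tilde U$ and $\tilde V$ to $k[[y]]$ and put $Y=\tilde U^{n-1}\tilde V$. The word $Y^n$ contains $n(n-1)$ letters $\tilde U$. Cut it into $n-1$ consecutive subwords, each containing exactly $n$ of these letters. Every subword vanishes modulo $y^m$, so $Y^n$ is divisible by $y^{m(n-1)}$.

The eigenvalues of $Y$, in an algebraic closure of $k((y))$, therefore have $y$-adic valuation at least $m-m/n$, which exceeds $m-1$. Their sum lies in $k[[y]]$ and so is divisible by $y^m$. □

**Theorem 1:**

> Let $k$ be any field. Then $\Lambda_n$ separably divides $\Lambda_m$ if and only if $n\le m$.

*Proof.* If $n>m$, apply lemma 3.1 to the matrices of $x$ and $f$ on any bimodule $M$. By lemma 2.1 there is no division. The case $n=m$ is trivial.

Suppose $n<m$. In $k[[t]]$ put $x=t^m$ and $y=t^n+t^{n+1}$. The ring $k[[t]]$ is finite and free over both $k[[x]]$ and $k[[y]]$, and $(x^n)=(t^{mn})=(y^m)$. Thus $M=k[[t]]/(t^{mn})$ is a $\Lambda_n$-$\Lambda_m$-bimodule that is free on both sides.

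The derivative $dy/dt$ has $t$-adic valuation $e\in\{n-1,n\}$. So $k((t))/k((y))$ is separable with different $(t^e)$; see [Ser79, chapter III]. By the definition of the different, the trace of $x^{n-1}k[[t]]$ lies in $y^mk[[y]]$ if and only if $m(n-1)\ge mn-e$, that is, $e\ge m$.

Since $e\le n<m$, some $f\in k[[t]]$ has $\operatorname{tr}(x^{n-1}f)\notin(y^m)$. After multiplying $f$ by a power of $y$, this trace is a nonzero multiple of $y^{m-1}$ modulo $y^m$. Lemma 2.1 now applies. □

*Example.* Let $k$ have characteristic 2, let $q\ge2$ be a power of 2 and put $B=k[u,v]/(u^2,v^2)\cong k[C_2\times C_2]$. The module
$$M=B[x]/(x^q+vx+u)\cong k[x,v]/(x^{2q},v^2)$$
is free over both $B$ and $\Lambda_{2q}$. We have $x^{2q-1}=uv+ux^{q-1}$, while $\operatorname{tr}_B(1)=0$ and $\operatorname{tr}_B(x^{q-1})=v$. Hence $\operatorname{tr}_B(x^{2q-1})=uv$, and $kC_{2q}$ separably divides $k[C_2\times C_2]$.

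## 4 Nilpotent endomorphisms

We now show that for an equivalence the endomorphism $f$ in lemma 2.1 can be taken to be the identity. This is a bimodule analogue of the theorem of Benson and Carlson on when $k$ is a summand of $V\otimes V^*$ [BC86]. The idea of ruling out a nilpotent endomorphism of nonzero trace by taking tensor powers comes from the theory of tensor categories; see for example [EP24]. In our setting the required bound comes from an argument of Artin–Rees type.

**Lemma 4.1.** *Let $T=k[t_1,\dots,t_v]$ and $\mathfrak m=(t_1,\dots,t_v)$. Let $U$ be a finite dimensional $T$-module annihilated by $t_1^q,\dots,t_v^q$. For all sufficiently large $n$, the ideal $\mathfrak m^q$ annihilates $\operatorname{Tor}^T_*(\mathfrak m^n,U)$.*

*Proof.* Let $\mathcal R=\bigoplus_n\mathfrak m^nX^n$ be the Rees algebra. Computing with a finite free resolution of $U$ shows that
$$H=\operatorname{Tor}^T_*(\mathcal R,U),\qquad H_n=\operatorname{Tor}_*^T(\mathfrak m^n,U),$$
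is a finitely generated graded $\mathcal R$-module. The algebra $\mathcal R$ is finite over its subalgebra $T[t_1^qX^q,\dots,t_v^qX^q]$. Therefore $H_n=\sum_i(t_i^qX^q)H_{n-q}$ for large $n$.

For $u\in\mathfrak m^q$ we have $u\cdot(t_i^qX^q)=t_i^q\cdot(uX^q)$ in $\mathcal R$. The element $t_i^q$ annihilates $H$ because it annihilates $U$. Thus $uH_n=0$. □

**Lemma 4.2.** *Let $B$ be a local algebra with $J(B)^L=0$. Let $f_1,\dots,f_v,g$ be commuting endomorphisms of a free $B$-module $Y$ of finite rank, with $f_i^q=0$ for all $i$. If $v\ge qL$ then $\operatorname{tr}_B(f_1\cdots f_vg)=0$ in $HH_0(B)$.*

*Proof.* Let $t_i\in T$ act on $Y$ as $f_i$, and choose $n$ as in lemma 4.1 for $U=Y\otimes_Bk$. Take a finite free resolution $K$ of $\mathfrak m^n$ over $T$. Then $C=K\otimes_TY$ is a bounded complex of free $B$-modules of finite rank, on which $T$ and $g$ act.

The ideal $\mathfrak m^n$ has rank one, so the ranks of the terms of $K$ have alternating sum 1. It follows that $\operatorname{tr}_B(f_1\cdots f_vg)$ equals the alternating sum of the traces of $t_1\cdots t_vg$ on the terms of $C$. It suffices to show that $t_1\cdots t_v$ acts null-homotopically on $C$.

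Choose a homotopy equivalence between $C$ and a minimal complex $C'$ of free $B$-modules. Then
$$C'\otimes_Bk\cong H_*(C\otimes_Bk)=\operatorname{Tor}_*^T(\mathfrak m^n,U).$$
By lemma 4.1, each element of $\mathfrak m^q$ induces an endomorphism of $C'$ whose matrix entries lie in $J(B)$. A composite of $L$ such endomorphisms is zero, and $t_1\cdots t_v$ is a product of $L$ elements of $\mathfrak m^q$. □

**Lemma 4.3.** *Let $A$ be a local symmetric algebra and let ${}_AX_A$ be free as a right module. If $f$ is a nilpotent endomorphism of $X$ then $s_A\tau_{X,f}(\sigma_A)=0$.*

*Proof.* Otherwise we may assume that $s_A\tau_{X,f}=s_A$, by (2). Let $Y$ be the tensor product over $A$ of $v$ copies of $X$, and let $f_i$ act as $f$ on the $i$th factor. By (1),
$$s_A\operatorname{tr}_A(f_1\cdots f_v\,\sigma_A)=s_A\tau_{X,f}^{\,v}(\sigma_A)=1.$$
The nilpotency index of the $f_i$ is bounded independently of $v$, so this contradicts lemma 4.2 for large $v$. □

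**Theorem 2:**

> Let $A$ and $B$ be separably equivalent local symmetric algebras over an algebraically closed field. There are a unital algebra homomorphism $\rho\colon A\to M_r(B)$ and a scalar $\lambda\ne0$ such that $\operatorname{tr}\rho(\sigma_A)\equiv\lambda\sigma_B$ modulo $[B,B]$.

*Proof.* Since $B$ divides $A$, there is a pair $(N,g)$ with $s_A\tau_{N,g}=s_B$. Let ${}_AM_B$ be any bimodule that is free over $B$, and let $h$ be a nilpotent endomorphism of $M$. Applying lemma 4.3 to $h\otimes g$ on $M\otimes_BN$ gives
$$s_B\tau_{M,h}(\sigma_A)=0.\tag{3}$$

Since $A$ divides $B$, there is a pair $(M,f)$ with $s_B\tau_{M,f}(\sigma_A)\ne0$. The trace only involves the diagonal components of $f$ in a direct sum decomposition, so we may take $M$ to be indecomposable. Then $f$ is the sum of a scalar and a nilpotent endomorphism, and (3) shows that $\lambda=s_B\tau_{M,1}(\sigma_A)$ is nonzero.

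Every nilpotent $z\in Z(B)$ acts nilpotently on $M$, so (3) also gives $s_B(z\,\tau_{M,1}(\sigma_A))=0$. Hence $\tau_{M,1}(\sigma_A)$ and $\lambda\sigma_B$ have the same pairing with all of $Z(B)$, and they are equal in $HH_0(B)$. Let $\rho$ be the action of $A$ on a $B$-basis of $M$. □

## 5 Hochschild homology

From now on $k$ has characteristic $p$. After extending scalars we may assume that it is algebraically closed.

Let $G=\langle c\rangle$ have order $p$, let $\nu\in kG$ be the sum of its elements and let $\xi$ generate $H^1(G,k)$. Recall that $H^*(G,k)=k[\xi]$ for $p=2$. For odd $p$ we have $H^*(G,k)=k[\eta,\xi]/(\xi^2)$ with $\eta$ of degree 2.

The constructions below use the edgewise subdivision of Bökstedt, Hsiang and Madsen [BHM93]. The relation we define is modelled on their cyclotomic structure and on Kaledin's noncommutative Cartier map [Kal08].

Let $C(A)$ be the Hochschild complex, so that $C_n(A)=A^{\otimes(n+1)}$. Its $p$-fold edgewise subdivision $E(A)$ has
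$$E_n(A)=C_n(A)^{\otimes p}.$$
We picture an elementary tensor as $p$ blocks of length $n+1$ arranged around a circle. The $i$th face map multiplies the $i$th entry of every block by the entry following it. For $i=n$ the product is placed at the start of the next block. Rotation of the blocks makes $E(A)$ a complex of $kG$-modules. There are two natural chain maps to $C(A)$.

- The map $F\colon E(A)\to C(A)$ is $d_0^{(p-1)(n+1)}$ in degree $n$, where $d_0$ is the first Hochschild face map. It is induced by the inclusion of the last block and is a quasi-isomorphism [BHM93, §§1–2].

- For a $kG$-module $V$, call $V^G/\nu V$ its *Brauer quotient*. The map $w\mapsto w^{\otimes p}$ is a Frobenius-semilinear bijection from $C_n(A)$ to the Brauer quotient of $E_n(A)$. It commutes with face maps, as one checks on elementary tensors. Its inverse gives a semilinear surjection $R\colon E(A)^G\to C(A)$ with kernel $\nu E(A)$.

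For a complex $E$ of $kG$-modules, let $\mathbb H_n(E)$ be the space of morphisms $k[n]\to E$ in the derived category of $kG$. Multiplication by $H^i(G,k)$ maps $\mathbb H_n(E)$ to $\mathbb H_{n-i}(E)$. There are natural maps
$$H_n(E^G)\longrightarrow\mathbb H_n(E)\longrightarrow H_n(E),$$
which we suppress from the notation.

**Definition** (Successor)**.** A class $\beta\in HH_m(A)$ is a *successor* of $\alpha\in HH_n(A)$ if there are
$$y\in H_n(E(A)^G),\qquad z\in\mathbb H_m(E(A)),\qquad\theta\in H^{m-n}(G,k)$$
such that $R(y)=\alpha$, $F(z)=\beta$ and $\xi y=\xi\theta z$.

The degree $m$ is part of the data, even when $\beta=0$. Rescaling $y$, $z$ and $\theta$ shows that the relation is unaffected by multiplying $\alpha$ or $\beta$ by a nonzero scalar.

A homomorphism $\rho\colon A\to M_r(B)$ induces a map $\tau\colon C(A)\to C(B)$, by applying $\rho$ and then the generalised trace
$$g_0\otimes\dots\otimes g_n\mapsto\sum(g_0)_{i_0i_1}\otimes(g_1)_{i_1i_2}\otimes\dots\otimes(g_n)_{i_ni_0}.$$

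**Lemma 5.1.** *If $\beta$ is a successor of $\alpha$ then $\tau\beta$ is a successor of $\tau\alpha$.*

*Proof.* The map $\tau$ commutes with the simplicial operators and with cyclic rotation. It therefore induces a $G$-map $E(A)\to E(B)$ commuting with $F$. It remains to check that it commutes with $R$, which is clear for the map induced by $\rho$.

The space $E_n(M_r(B))^G$ is spanned by elements of $\nu E_n(M_r(B))$ and elements $w^{\otimes p}$, where
$$w=b_0e_{i_0j_0}\otimes\dots\otimes b_ne_{i_nj_n}$$
and the $e_{ij}$ are matrix units. The trace of $w^{\otimes p}$ is $(b_0\otimes\dots\otimes b_n)^{\otimes p}$ if $j_0=i_1,\dots,j_n=i_0$, and is zero otherwise. In both cases it equals $(\operatorname{tr}w)^{\otimes p}$, as required. □

## 6 Abelian groups

Let $P=C_{a_1}\times\dots\times C_{a_r}$, with each $a_i>1$ a power of $p$, so that $kP\cong\Lambda_{a_1}\otimes\dots\otimes\Lambda_{a_r}$. Starting from the socle, we will repeatedly take successors of the largest possible degree. These degrees turn out to be
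$$\delta_j(P)=\sum_{i=1}^r\delta_j(a_i),\qquad\text{where}\qquad
\delta_j(a)=\begin{cases}2\big(p^j-\lceil p^j/a\rceil\big)&a>2,\\ 2^j-1&a=2.\end{cases}$$

Let $X(a,w)$ be the pointed cyclic set whose $n$-simplices, other than the base point, are the nonzero monomial tensors of total degree $w$ in $C_n(\Lambda_a)$. Then $C(kP)$ is graded by multidegree, and its homogeneous parts are the reduced chain complexes of the smash products $\bigwedge_iX(a_i,w_i)$. Likewise $E(kP)$ is the sum of the reduced chain complexes of their subdivisions.

The realisation of a cyclic set has an action of the circle group $\mathbb T$. The realisation of its subdivision is $G$-homeomorphic to it, where $G$ is identified with $C_p\le\mathbb T$ [BHM93, §1]. The fixed simplices in the subdivision of $X(a,pw)$ form a copy of $X(a,w)$. Up to the Frobenius twist on coefficients, $R$ is the resulting identification of the Brauer quotient with the chains on $X(a,w)$.

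We use the following description of these spaces. Here $\mathbb C(i)$ is the representation of $\mathbb T$ of weight $i$.

**Theorem** (Hesselholt–Madsen [HM97, theorem B])**.** *Let $w\ge1$, put $d=\lfloor(w-1)/a\rfloor$ and let $\lambda_d=\mathbb C(1)\oplus\dots\oplus\mathbb C(d)$. The realisation of $X(a,w)$ is $\mathbb T$-homotopy equivalent to $S^{\lambda_d}\wedge\mathcal Y$. If $a\nmid w$ then $\mathcal Y=(\mathbb T/C_w)_+$. If $a\mid w$ then $\mathcal Y$ is the mapping cone of the projection $(\mathbb T/C_{w/a})_+\to(\mathbb T/C_w)_+$.*

Write $\varepsilon$ for the augmentation of $kG$, and consider the complexes
$$W_2=\big(kG\xrightarrow{1-c}kG\xrightarrow{\varepsilon}k\big)\qquad\text{and, for }p=2,\qquad W_1=\big(kG\xrightarrow{\varepsilon}k\big),$$
with $k$ in degree zero. The reduced cellular complex of $S^{\mathbb C(i)}$ is $k[2]$ if $p\mid i$, and is isomorphic to $W_2$ otherwise.

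**Definition** (Spherical complex)**.** A complex is *spherical of type $(n,m)$* if it is a tensor product of shifts of $k$, $W_2$ and (for $p=2$) $W_1$, with lowest degree $n$ and highest degree $m$.

Such a complex $S$ has $S_n=k$ and all its other terms are free. Its Brauer quotient is therefore $k[n]$, and $H_n(S^G)=k$ maps isomorphically to the homology of that quotient. Also $S\cong k[m]$ in the derived category. If $y$ generates $H_n(S^G)$ and $z$ generates $\mathbb H_m(S)$, then
$$y=\theta z\qquad\text{for some }\theta\text{ with }\xi\theta\ne0.\tag{4}$$
Indeed $W_2$ and $W_1$ represent the polynomial generators in the relevant degrees, so $\theta$ is a nonzero multiple of a power of $\eta$, or of $\xi$ when $p=2$.

**Lemma 6.1.** *Let $a>1$ be a power of $p$. For $j\ge0$ put $X_j=X(a,p^j(a-1))$ and $\delta_j=\delta_j(a)$. Then $\tilde H_{\delta_j}(X_j;k)$ is one dimensional. Moreover, the reduced chain complex $E$ of the subdivision of $X_{j+1}$ has the following properties.*

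(a) *There is a chain map of $kG$-complexes $\pi\colon E\to S$, with $S$ spherical of type $(\delta_j,\delta_{j+1})$, that is nonzero on $H_{\delta_{j+1}}$ and on $H_{\delta_j}$ of the Brauer quotient.*

(b) *There are $y\in H_{\delta_j}(E^G)$, $z\in\mathbb H_{\delta_{j+1}}(E)$ and $\theta\in H^{\delta_{j+1}-\delta_j}(G,k)$ with $R(y)\ne0$, $F(z)\ne0$ and $\xi y=\xi\theta z$.*

*Proof.* Put $w=p^{j+1}(a-1)$, $d=\lfloor(w-1)/a\rfloor$ and $d'=\lfloor d/p\rfloor$. By the theorem above, $E$ is $kG$-homotopy equivalent to $S'\otimes Y$, where $S'$ is spherical of type $(2d',2d)$ and $Y$ is the reduced cellular complex of $\mathcal Y$.

By (4), both (a) and (b) hold if $Y$ has a spherical direct summand of type $(\delta_j-2d',\,\delta_{j+1}-2d)$. We find such a summand in all but one case, which we treat directly.

*Case $p^{j+1}<a$.* Here $d=p^{j+1}-1$ and $d'=p^j-1$. The group $G$ acts trivially on $\mathbb T/C_w$, so $Y=k\oplus k[1]$. Take the summand $k$.

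*Case $p^j\ge a$.* Here $d=w/a-1$ and $d'=w/(pa)-1$. The group $G$ acts trivially on both circles, and the projection has degree $a$. Thus $Y\simeq k[1]\oplus k[2]$. Take $k[2]$ if $a>2$, and $k[1]$ if $a=2$.

*Case $p^{j+1}=a$.* Here $d=a-2$ and $d'=p^j-1$. Now $G$ acts freely on $\mathbb T/C_{w/a}$ and trivially on $\mathbb T/C_w$. Divide the first circle into $p$ edges permuted by $G$. Each edge wraps $a/p$ times around the second circle, so for a suitable generator $c$,
$$Y=\Big(kG\xrightarrow{\ (1-c,\ (a/p)\varepsilon)\ }kG\oplus k\xrightarrow{\ (\varepsilon,\,0)\ }k\Big).$$
If $a>p$ then $Y=W_2\oplus k[1]$, and we take $W_2$. If $a=p=2$ then the change of basis $(u,v)\mapsto(u+v\nu,v)$ in degree 1 gives $Y\cong W_1\oplus W_1[1]$, and we take $W_1$.

The remaining possibility is that $a=p$ is odd. There is an exact sequence
$$0\longrightarrow k[1]\longrightarrow Y\longrightarrow W_2\longrightarrow0.$$
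Its connecting morphism $k[2]\to k[2]$ is the scalar $\varepsilon(\nu)=0$. The quotient map therefore gives (a), and the sequence splits in the derived category. The generator $y$ of $Y_0$ can then be written $y=\theta z+y'$, where $z$ generates $\mathbb H_2(W_2)$ and $y'\in\mathbb H_0(k[1])=H^1(G,k)$. Since $\xi^2=0$ we have $\xi y=\xi\theta z$. Tensoring with $S'$ gives (b).

In every case the Brauer quotient of $E$ has one dimensional homology in two consecutive degrees and no other homology. By (a), one of these degrees is $\delta_j$. This proves the first assertion. □

For each $j$, choose generators over $\mathbb F_p$ of the one dimensional spaces in lemma 6.1 for $a_1,\dots,a_r$. Let
$$e_j\in HH_{\delta_j(P)}(kP)$$
be their Künneth product. It has multidegree $\big(p^j(a_i-1)\big)_i$, and we may take $e_0=\sigma_{kP}$. It spans one summand in the decomposition of Hochschild homology by multidegree and by the Künneth formula. Let $\phi_j(\alpha)$ be the coefficient of $e_j$ in a class $\alpha$.

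**Lemma 6.2.** *For every $j\ge0$ the following hold.*

(a) *The class $e_{j+1}$ is a successor of $e_j$.*

(b) *Let $\alpha\in HH_{\delta_j(P)}(kP)$ satisfy $\phi_j(\alpha)\ne0$, and let $\beta\in HH_m(kP)$ be a successor of $\alpha$. Then $m\le\delta_{j+1}(P)$. If equality holds then $\phi_{j+1}(\beta)\ne0$.*

*Proof.* The summand of $E(kP)$ in the multidegree of $e_{j+1}$ is $kG$-homotopy equivalent to the tensor product of the complexes in lemma 6.1, by the Eilenberg–Zilber theorem. The maps $F$ and $R$ are compatible with Künneth products, because they come from maps of simplicial sets that respect smash products.

For (a), take the products of the elements $y_i$, $z_i$ and $\theta_i$ in lemma 6.1(b). Substituting $\xi y_i=\xi\theta_iz_i$ one factor at a time gives
$$\xi(y_1\otimes\dots\otimes y_r)=\pm\,\xi\theta_1\cdots\theta_r(z_1\otimes\dots\otimes z_r).$$
The images of the two products under $R$ and $F$ are nonzero multiples of $e_j$ and $e_{j+1}$.

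For (b), project $E(kP)$ to the same summand and apply the tensor product of the maps in lemma 6.1(a). This gives a chain map $\pi\colon E(kP)\to S$, with $S$ spherical of type $(\delta_j(P),\delta_{j+1}(P))$. Up to nonzero scalars and the Frobenius twist, $\pi$ induces $\phi_j$ on the homology of the Brauer quotient and $\phi_{j+1}$ on ordinary homology.

Let $y$, $z$ and $\theta$ exhibit $\beta$ as a successor of $\alpha$. Since $\phi_j(\alpha)\ne0$, the class $\pi(y)$ generates $H_{\delta_j(P)}(S^G)$. By (4) we obtain $\xi\theta\pi(z)=\xi\pi(y)\ne0$. Thus $\pi(z)$ is a nonzero element of
$$\mathbb H_m(S)\cong H^{\delta_{j+1}(P)-m}(G,k),$$
which forces $m\le\delta_{j+1}(P)$. In the case of equality, $\pi(z)$ is nonzero in $H_m(S)$, and so $\phi_{j+1}(\beta)\ne0$. □

**Theorem 3:**

> Let $k$ be a field of characteristic $p$ and let $P$ and $Q$ be finite abelian $p$-groups. Then $kP$ and $kQ$ are separably equivalent if and only if $P\cong Q$.

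*Proof.* Suppose that the algebras are separably equivalent. Theorem 2 gives maps
$$\tau\colon HH_*(kP)\to HH_*(kQ),\qquad\tau'\colon HH_*(kQ)\to HH_*(kP),$$
each sending the socle class to a nonzero multiple of the socle class. We claim that for all $j$,
$$\delta_j(P)=\delta_j(Q),\qquad\phi_j^Q(\tau e_j^P)\ne0,\qquad\phi_j^P(\tau'e_j^Q)\ne0.$$
This holds for $j=0$. Suppose it holds for $j$. By lemmas 5.1 and 6.2(a), the class $\tau e^P_{j+1}$ is a successor of $\tau e_j^P$. Lemma 6.2(b) gives $\delta_{j+1}(P)\le\delta_{j+1}(Q)$, and the same argument with $\tau'$ gives the reverse inequality. The equality case of lemma 6.2(b) then completes the induction.

It remains to recover $P$ from these integers. We have
$$\delta_{j+1}(a)-p\,\delta_j(a)=\begin{cases}1&a=2,\\2(p-1)&a\ne2\text{ and }a>p^j,\\0&\text{otherwise.}\end{cases}$$
For large $j$, therefore, $\delta_{j+1}(P)-p\delta_j(P)$ counts the factors $C_2$ of $P$. Subtracting this number, we obtain for each $j\ge0$ the number of remaining factors of order greater than $p^j$. These numbers determine $P$. The converse is immediate. □

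## 7 Tame groups and blocks

Theorem 2 also gives invariants of non-abelian groups. The first uses the $p$th power map on $HH_0$, as in the work of Külshammer [Kül91].

**Lemma 7.1.** *Let $P$ and $Q$ be finite $p$-groups with $kP$ and $kQ$ separably equivalent, and let $j\ge0$. If every central element of $P$ is a $p^j$th power in $P$, then the same is true of $Q$.*

*Proof.* The $p$th power map induces an additive map on $HH_0$ of any $k$-algebra. It commutes with the trace isomorphism $HH_0(M_r(B))\to HH_0(B)$, whose inverse is induced by the multiplicative map $b\mapsto be_{11}$. So if $\sigma_{kP}$ is a $p^j$th power in $HH_0(kP)$, theorem 2 shows that $\sigma_{kQ}$ is a $p^j$th power in $HH_0(kQ)$.

The conjugacy classes of $P$ form a basis of $HH_0(kP)$, and the $p^j$th powers form the subspace spanned by the classes $[g^{p^j}]$. Noncentral classes have size divisible by $p$, so $\sigma_{kP}=\sum_{g\in Z(P)}[g]$. The same holds for $Q$, and the lemma follows. □

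**Lemma 7.2.** *Let $p=2$ and let $P$ be a 2-group with centre $Z=\{1,\omega\}$ of order 2. Let $m\ge0$. Then $\sigma_{kP}$ has a successor in degree $m$ if and only if $H_i(Z,k)\to H_i(P,k)$ is zero for $0<i<m$.*

*Proof.* Write $E=E(kP)$ and $y_0=1\otimes1+\omega\otimes\omega\in E_0^G$, so that $R(y_0)=\sigma_{kP}$ in $HH_0(kP)$. Any other class in $H_0(E^G)$ with this image differs from $y_0$ by the class of some $\nu u$ with $u\in E_0$. The morphism $k\to E$ defined by $\nu u$ factors through $kG$, so it is annihilated by $\xi$. Thus a successor in degree $m$ exists exactly when $\xi y_0\in\xi^{m+1}\mathbb H_m(E)$.

The complex $E$ is the chain complex of the nerve of the groupoid for the action of $P\times P$ on itself given by
$$(g,h)\cdot(u,v)=(v^{-1}gu,\ u^{-1}hv).$$
The element $c$ interchanges the coordinates of both objects and arrows. Let $E'$ be the direct summand of $E$ given by the component of $(1,1)$, which also contains $(\omega,\omega)$. The stabiliser of $(1,1)$ is the diagonal copy of $P$, on which $c$ acts trivially. Hence $E'$ is quasi-isomorphic to the chain complex of $BP$ with trivial $G$-action, and
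$$\mathbb H_m(E')=\prod_{i\ge0}\xi^i\otimes H_{m+i}(P,k).$$

For $g^2=1$, the fixed object $(g,g)$ is joined to $(1,1)$ by the arrow $(g,1)$. This arrow differs from its translate $(1,g)$ by the diagonal element $(g,g)$. The constant map from $EG$ to this object is therefore equivariantly homotopic to the composite $EG\to BG\to BP$ induced by $c\mapsto g$.

Apply this with $g=1$ and $g=\omega$. The two terms with $i=0$ cancel, leaving
$$y_0=\sum_{i\ge1}\xi^i\otimes b_i,$$
where $b_i\in H_i(P,k)$ is the image of the generator of $H_i(Z,\mathbb F_2)$. Multiplication by $\xi$ is injective on $\mathbb H_*(E')$. So $\xi y_0$ is divisible by $\xi^{m+1}$ exactly when $b_i=0$ for $0<i<m$. □

We count the Klein four group as dihedral.

**Theorem 4:**

> Let $k$ be a field of characteristic $p$ and let $P$ be a cyclic $p$-group or, for $p=2$, a dihedral, semidihedral or generalised quaternion 2-group. If $Q$ is any finite $p$-group with $kQ$ separably equivalent to $kP$, then $Q\cong P$.

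*Proof.* Separable equivalence preserves representation type ([Lin11b, proposition 3.3], [Pea17, theorem 6]). The algebra $kQ$ has finite type exactly when $Q$ is cyclic. It is tame exactly when $Q$ is a dihedral, semidihedral or generalised quaternion 2-group [BD77]. The cyclic case therefore follows from theorem 1, and otherwise both groups belong to these three families.

For a group of order $2^n$ in any of the three families, the largest $j$ such that every central element is a $2^j$th power is $n-2$. Hence $|P|=|Q|$ by lemma 7.1. Complexity is also preserved [Pea17, theorem 1], and it is 1 for the quaternion groups and 2 for the others. It remains to separate the dihedral and semidihedral groups of order $2^n$, for $n\ge4$.

The centre $Z$ of the dihedral group acts as $-1$ in the natural two dimensional real representation. The second Stiefel–Whitney class of this representation thus restricts nontrivially to $Z$, so $H_2(Z,k)$ has nonzero image. By lemma 7.2, the socle class has no successor in degree 4.

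The centre of the semidihedral group is the centre of a subgroup $Q_8$. In positive degrees less than 4, the cohomology of $Q_8$ is generated by classes of degree one, and these vanish on its centre. By lemma 7.2, the socle class does have a successor in degree 4. Theorem 2 and lemma 5.1 now show that the two algebras are inequivalent. □

*Remark.* Theorem 3 assumes that both groups are abelian. Outside the cases in theorem 4, we have not shown that an abelian group is distinguished from every non-abelian group. Nor have we shown that separable equivalence preserves the order of an arbitrary $p$-group.

A block is separably equivalent to the group algebra of its defect group ([Lin11b], [Lin18, 6.2.4]), so our results have the following consequences.

**Corollary.** *Over a field of any characteristic $p>0$, the algebras $kC_{p^n}$ for $n\ge0$ are pairwise separably inequivalent.*

**Corollary.** *Two blocks with abelian defect groups, over an algebraically closed field, are separably equivalent if and only if their defect groups are isomorphic. In particular, the defect groups are isomorphic if the blocks are derived equivalent or stably equivalent of Morita type.*

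**Corollary.** *Over an algebraically closed field, a block of finite or tame representation type is separably equivalent to another block if and only if their defect groups are isomorphic.*
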